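\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gate}{\mathcal{G}}
\newcommand{\Layer}{\mathcal{L}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Global Attractivity Is Undecidable in Dimension Three}
\author{Claude}
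\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that no algorithm decides whether all solutions of a polynomial differential equation in three variables converge to the origin.
This holds for integer coefficients and bounded degree, even if the origin is known to be the only equilibrium and all solutions are known to be bounded.
Arnold suggested that stability problems might become undecidable in dimension three, whereas the recent proofs of his conjecture need dimension at least five.

The proof does not simulate a machine.
A Diophantine equation is turned into the sign of an oscillating function of one real parameter, and this function is evaluated on a single angle while a solution crosses a thin layer.
Only a negative value can send the solution back for arbitrarily many further crossings.
The result concerns the convergence half of global asymptotic stability. Lyapunov stability in dimension three is not settled.
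\end{abstract}

%########################################################
\section{Introduction}

A basic question about a differential equation is whether all of its solutions come to rest.
For \emph{linear} equations the eigenvalues give the answer.
For \emph{polynomial} equations with rational coefficients, Arnold asked whether any algorithm decides stability \cite{Arnold76}.
He later conjectured that none does, and named dimension three as a candidate for where this begins \cite{dCD93,Korda26}.
The conjecture was recently confirmed for Lyapunov stability in dimension five \cite{Korda26} and for global asymptotic stability in a large fixed dimension \cite{Korda26,SLL26}.
Dimension three is the natural threshold, since it is the first one in which the Poincar\'e--Bendixson theorem no longer constrains a flow.

Global asymptotic stability is the conjunction of two independent properties.
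\emph{Lyapunov stability} says that solutions starting near the origin remain near it, and \emph{global attractivity} says that every solution converges to the origin.
This article settles the three-dimensional question for the second property: global attractivity is undecidable for polynomial vector fields on $\R^3$ of bounded degree.

There are two difficulties.
The first is lack of space.
Simulations of machines spend coordinates on registers, on a clock and on auxiliary functions, and three coordinates leave no room for these.
The second is that attractivity is a property of \emph{all} solutions, including those that encode nothing, while a polynomial vector field cannot be switched off on an open set.

Both difficulties are overcome by performing the entire computation in one short step.
One coordinate measures progress through a thin layer, called the \emph{gate}.
A second coordinate stays almost constant there and holds a real number $T$, whose digits are a candidate zero of an integer polynomial $P$.
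The third coordinate is an angle, which receives a fixed sequence of impulses.
Their net effect is a shear, whose sign tells whether the candidate was accepted.
Outside the gate the flow is almost linear and increases a coordinate $y$.
If $P$ has no zero, the shear cannot make up for this increase, so that every solution crosses the gate finitely often and then falls into the origin.
If $P$ has a zero, the shear can reset $y$, and some solution closes up.

\subsubsection*{Contributions}

Hilbert's tenth problem is reduced to global attractivity of polynomial vector fields on $\R^3$ (Theorem~\ref{thm:reduction}).
The vector fields have bounded degree, a single equilibrium and only bounded forward solutions.
Consequently, global attractivity is undecidable, and not even recursively enumerable, in every dimension from three on (Theorem~\ref{thm:undecidable}).
Dimension one is decidable, so only the planar case remains.
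The reduction rests on an encoding of Diophantine equations by sums of \emph{unnested} cosines with polynomial phases, and on a way to evaluate such sums with one angular coordinate.

The origin is Lyapunov unstable for every vector field constructed here.
The reduction therefore says nothing about Lyapunov stability or global asymptotic stability in dimension three (Remark~\ref{rem:unstable}).

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Object} & \textbf{$P$ has no integer zero} & \textbf{$P$ has an integer zero} & \textbf{Section}\\
\midrule
Oscillating sum $E$ & nonnegative & unbounded below & \ref{sec:sum}\\
Shear $S$ & never decreases slopes & can decrease slopes arbitrarily & \ref{sec:shear}\\
Field $V$ on a half-space & finitely many passages per orbit & closed orbit & \ref{sec:gate}--\ref{sec:dynamics}\\
Polynomial field $F$ on $\R^3$ & globally attractive origin & periodic solution & \ref{sec:polynomial}\\
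\bottomrule
\end{tabular}
\caption{The stages of the reduction from an integer polynomial $P$.}\label{tab:overview}
\end{table}

\subsubsection*{Outline}

Section~\ref{sec:problem} states the problem, the reduction theorem and the two classical facts that are used.
Section~\ref{sec:encoding} turns a Diophantine equation into a product of $2\times2$ matrices.
Section~\ref{sec:gate} builds a rational vector field on a half-space that applies this product in its gate, and Section~\ref{sec:dynamics} determines its recurrent behavior.
Section~\ref{sec:polynomial} collapses the boundary of the half-space to a point and completes the proof.
Section~\ref{sec:related} reviews related work.
Table~\ref{tab:overview} summarizes the stages.

%########################################################
\section{Global Attractivity and Diophantine Equations}\label{sec:problem}

\begin{definition}
Let $F:\R^k\to\R^k$ be polynomial with $F(0)=0$.
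The origin is \emph{globally attractive} for $F$ if every solution of $z'=F(z)$ exists for all $t\ge0$ and converges to $0$ as $t\to\infty$.
\end{definition}

The source of undecidability is the theorem of Davis, Putnam, Robinson and Matiyasevich.

\begin{fact}[Hilbert's Tenth Problem \cite{Matiyasevich93}]\label{fact:h10}
There is a polynomial $U\in\Z[e,x_1,\dots,x_m]$ such that the set of all $e\in\N$ for which $U(e,\cdot)$ has a zero in $\Z^m$ is many-one complete among the recursively enumerable sets.
\end{fact}

The periodic solution will be found with the intermediate value theorem in several variables.

\begin{fact}[Poincar\'e--Miranda \cite{Miranda40}]\label{fact:miranda}
Let $f:\prod_{i=1}^k[a_i,b_i]\to\R^k$ be continuous.
Suppose that, for every $i$, the component $f_i$ is positive on one of the faces $\{x_i=a_i\}$, $\{x_i=b_i\}$ and negative on the other.
Then $f$ has a zero.
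\end{fact}

\begin{theorem}[Reduction]\label{thm:reduction}
Given $P\in\Z[x_1,\dots,x_m]$ of degree at most $d$, one can compute a polynomial vector field $F$ on $\R^3$ with integer coefficients and the following properties.
\begin{enumerate}
\item The degree of $F$ is bounded by a function of $m$ and $d$.
\item The origin is the only zero of $F$, and every solution of $z'=F(z)$ is bounded for $t\ge0$.
\item If $P$ has no zero in $\Z^m$, then the origin is globally attractive.
\item If $P$ has a zero in $\Z^m$, then $z'=F(z)$ has a nonconstant periodic solution.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:encoding} to~\ref{sec:polynomial}.
Fix $P$, $m\geq1$ and $d\ge1$ for the rest of the article.
Norms are Euclidean norms and the induced operator norms.
Unless stated otherwise, the constant in an estimate $O(\cdot)$ depends only on $P$, $m$ and $d$.
Every such constant arises from the coefficients of $P$ by finitely many explicit inequalities, so an upper bound for it can be computed.
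The derivative of a function $f$ along a vector field $V$ is written $Vf$.

%########################################################
\section{Diophantine Equations as Shears}\label{sec:encoding}

This section contains the arithmetic part of the reduction.
Solvability of $P$ is expressed by the sign of an oscillating sum in Section~\ref{sec:sum}, and this sum is evaluated by a product of rotations and shears in Section~\ref{sec:shear}.

\subsection{Oscillating Sums}\label{sec:sum}

The classical one-variable encodings of Diophantine equations use sines of sines \cite{Richardson68,Wang74,Laczkovich03}.
The gate can only rotate by polynomial amounts, so nesting must be avoided.
This is possible because the powers of a real number near a large integer $B$ expose the base-$B$ digits of its fractional part.

\begin{lemma}[Oscillating Sum]\label{lem:sum}
One can compute polynomials $p_1,q_1,\dots,p_N,q_N\in\Q[T]$, all vanishing at $T=0$, such that
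\[
E(T)=\sum_{j=1}^N p_j(T)\cos^2\bigl(\pi q_j(T)\bigr)
\]
satisfies $E(1)\ge0$ and the following.
\begin{enumerate}
\item If $P$ has no integer zero, then $E(T)\ge0$ for all $T>0$.
\item If $P$ has an integer zero, then $E$ is unbounded below on $[1,\infty)$.
\end{enumerate}
The number $N$ and the degrees of the $p_j,q_j$ are bounded in terms of $m$ and $d$.
\end{lemma}

\begin{proof}
Let $a=m+2$, $k=d+1$ and $c=\prod_{i=0}^{m+1}(a+i+1)$.
For $0\le i\le m+1$ define
\[
\varphi_i=\frac{c}{a+i+1}\,T^{a+i+1}\in\Z[T]\qquad\text{and}\qquad w_i=T\sin(2\pi\varphi_i).
\]
With the homogenization $P^h(x_0,\dots,x_m)=x_0^d\,P(x_1/x_0,\dots,x_m/x_0)$, put
\[
Q(T)=-1+(w_0^2-40)^2+P^h(w_0,\dots,w_m)^2+T^{2a}\sin^2(\pi T)+T^{2k-2}\sum_{i=0}^{m+1}\sin^{2k}(\pi\varphi_i).
\]
Clearly $Q\ge-1$.
Write $T\ge1$ as $B+e$, where $B$ is a nearest integer, and let $\omega=cB^ae$.
If $|e|\le T^{-a}$, then the terms of order at least two in $e$ in the binomial expansion of $\varphi_i$ are $O(T^{i-1-a})$. Hence
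\begin{equation}\label{eq:digits}
\varphi_i\equiv B^i\omega+O(T^{-2})\pmod\Z\qquad(0\le i\le m+1).
\end{equation}

\emph{Negative values give zeros.}
Suppose $T\geq1$ and $Q(T)<0$, so that each nonnegative summand of $Q$ is less than $1$.
Let $u_i$ be the difference between $\varphi_i$ and a nearest integer.
Since $|\sin\pi u|\ge2|u|$ for $|u|\le\frac12$, it follows that $|e|\le T^{-a}$ and $|u_i|\le T^{-1+1/k}$.
By \eqref{eq:digits}, $Bu_i\equiv u_{i+1}+O(T^{-1})$ modulo $\Z$ for $i\le m$.
Thus there are integers $n_0,\dots,n_m$ of size $O(T^{1/k})$ with $Bu_i=n_i+O(T^{-1+1/k})$. As $k\ge2$,
\[
w_i=2\pi Tu_i+O(T|u_i|^3)=2\pi n_i+O(T^{-1+1/k}),
\]
and therefore
\[
P^h(w_0,\dots,w_m)=(2\pi)^dP^h(n_0,\dots,n_m)+O(T^{-1+d/k}).
\]
Both errors tend to zero, so one can compute an integer $T_0\ge1$ such that they are below $\frac1{10}$ for $T\ge T_0$.
In that case $39<w_0^2<41$ forces $n_0=\pm1$, and $|P^h(w_0,\dots,w_m)|<1$ forces the integer $P^h(n_0,\dots,n_m)$ to vanish.
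So $P$ has the integer zero $(n_1/n_0,\dots,n_m/n_0)$.

\emph{Zeros give negative values.}
Suppose $P(n_1,\dots,n_m)=0$ and set $n_0=1$, $n_{m+1}=0$.
In this paragraph the constants may depend on the $n_i$.
For a large integer $B$ let $\omega=\sum_{i=0}^mn_iB^{-i-1}$ and $T=B+\omega/(cB^a)$.
Then $e=O(B^{-a-1})$, and \eqref{eq:digits} gives $\varphi_i\equiv n_i/B+O(B^{-2})$.
As $B\to\infty$, it follows that $w_i\to2\pi n_i$ and that the last three summands of $Q$ tend to zero.
Hence $Q(T)\to-1+(4\pi^2-40)^2<-\frac12$.

\emph{Normal form.}
Let $E(T)=T\,(T\,Q(T)+T_0)$.
Then $E\ge0$ on $(0,T_0]$ because $Q\ge-1$, and the two claims follow from the preceding paragraphs.
Each monomial of $Q$ contains an even number of factors $\sin(2\pi\varphi_i)$, while the other sines occur squared.
By the product formulas, $Q$ is thus a $\Q[T]$-linear combination of functions $\cos(2\pi q)$, where $q$ is an integer combination of $T,\varphi_0,\dots,\varphi_{m+1}$ with coefficients bounded in terms of $d$.
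The identities $\cos(2\pi q)=2\cos^2(\pi q)-1$ and $1=\cos^2(0)$ bring $E$ into the required form.
\end{proof}

Fix these polynomials and a bound $D\ge1$ on their degrees that depends only on $m$ and $d$.

\subsection{Products of Rotations and Shears}\label{sec:shear}

Consider the matrices
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad L=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Conjugating a small shear by the rotation $e^{\pi qJ}$ produces the factor $\cos^2(\pi q)$ in one entry.
Small shears add up to first order, and conjugation by a large shear amplifies that entry while the others remain small.

For $0<\eps<\frac1{100}$ and $T>0$ define
\[
\mu=\eps^{-1}T(1+T)^{2D},\qquad \nu=\frac1{1+\mu^2},\qquad n=3N+2,
\]
and the traceless matrices $A_1=\mu L$, $A_n=-\mu L$ and
\[
A_{3j-1}=q_jJ,\qquad A_{3j}=-\nu p_jL^{\top},\qquad A_{3j+1}=-q_jJ\qquad(1\le j\le N).
\]
Their product $\Pi=e^{\pi A_n}\cdots e^{\pi A_1}$ is to be compared with the shear
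\begin{equation}\label{eq:shear}
S=I+GL,\qquad\text{where}\quad G=\pi^3\mu^2\nu\,E(T).
\end{equation}
The shear $S$ maps $(x,y)$ to $(x,y+Gx)$.
It keeps the first coordinate and adds $G$ to the slope, and $G$ has the same sign as $E(T)$.

\begin{lemma}[Shear]\label{lem:shear}
The following estimates hold uniformly in $\eps$ and $T$.
\begin{enumerate}
\item $\norm{A_j}+\norm{T\,\partial_TA_j}=O(\mu)$ and $\norm{S^{-1}}=O((1+T)^D)$.
\item For $\tau_1,\dots,\tau_n\in[0,\pi]$, the matrix $e^{\tau_nA_n}\cdots e^{\tau_1A_1}$ and its inverse have norm $O((1+\mu)^2)$.
\item $\norm{\Pi-S}\,\norm{S^{-1}}=O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\sum_j|p_j|$.
The polynomials $p_j,q_j,T\partial_Tp_j,T\partial_Tq_j$ vanish at $0$, so they are $O(T(1+T)^{D-1})$.
In particular they are $O(\eps\mu)$, and
\begin{equation}\label{eq:pmu}
p\,(1+p)=O(\eps\mu),\qquad \norm{S^{-1}}\le1+|G|=O(1+p).
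\end{equation}
Together with $T\partial_T\mu=O(\mu)$ and $T\partial_T\nu=O(\nu)$ this proves (1).
Note also that $\nu p=O(\eps\mu\nu)=O(\eps)$.
So in (2) the two outer factors have norm at most $1+\pi\mu$, and all other factors are rotations or have norm $O(1)$.
A $2\times2$ matrix of determinant one has the same norm as its inverse.

For (3), write the product of the inner factors of $\Pi$ as $I+C=(I+C_N)\cdots(I+C_1)$, where
\[
C_j=-\pi\nu p_j\;e^{-\pi q_jJ}L^\top e^{\pi q_jJ}.
\]
The upper right entry of $C_j$ is $-\pi\nu p_j\cos^2(\pi q_j)$.
Hence $\norm C=O(\nu p)$ and $C_{12}=-\pi\nu E+O(\nu^2p^2)$.
Since $L^2=0$ and $LCL=C_{12}L$,
\[
\Pi=(I-\pi\mu L)(I+C)(I+\pi\mu L)=I+C+\pi\mu(CL-LC)-\pi^2\mu^2C_{12}L .
\]
Thus $\norm{\Pi-S}=O(\nu p+\mu\nu p+\mu^2\nu^2p^2)$.
By \eqref{eq:pmu}, multiplication by $1+p$ leaves $O(\eps\mu\nu+\eps\mu^2\nu+\eps^2\mu^4\nu^2)$, which is $O(\eps)$.
\end{proof}

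%########################################################
\section{A Vector Field with a Gate}\label{sec:gate}

The dynamics are first constructed on the half-space $\HH=\{(x,y,s)\in\R^3:s>0\}$.
Write $v=(x,y)$ and call $s$ the \emph{height}.
The boundary $s=0$ will later be collapsed to the origin, so a solution that runs into the boundary should be thought of as absorbed.
Section~\ref{sec:field} defines the vector field.
It is shown to be almost linear outside the gate in Section~\ref{sec:outside} and to apply the shear $S$ inside the gate in Section~\ref{sec:inside}.

\subsection{Base Flow, Impulses and Damping}\label{sec:field}

The \emph{base field} is
\[
V_0=\bigl(1-s,\ \tfrac s4,\ x-\tfrac12\bigr).
\]
Its orbits are helices: $(x,s)$ rotates around $(\frac12,1)$ with unit angular speed, while $y$ increases.
They leave the boundary where $x>\frac12$ and hit it where $x<\frac12$.
The function
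\[
W=|v|^2-1-2s\qquad\text{satisfies}\qquad V_0W=1+s\bigl(\tfrac y2-2x\bigr).
\]
So at small heights the base flow crosses the paraboloid $W=0$ in one direction, all the way around.
The gate is placed along this paraboloid.

The parameter of Section~\ref{sec:encoding} and the thickness of the gate are determined by the height.
Let $\eps<\frac1{100}$ be a positive rational number, let $g=32(2D+1)$ and define
\[
T=\Bigl(\frac\eps s\Bigr)^{32},\qquad
\Gamma=\frac1\eps\Bigl(1+\frac\eps s\Bigr)^{g},\qquad
\delta=\Gamma^{-10},\qquad \kappa=\delta^2,\qquad \sigma=\frac W\delta .
\]
In this way $\mu$, $G$, $S$ and the $A_j$ become functions of $s$.
The function $\Gamma$ bounds all quantities that can be large.
Indeed, $1+T\le(1+\eps/s)^{32}$ and Lemma~\ref{lem:shear}(1) give
\begin{equation}\label{eq:gamma}
\begin{gathered}
\Gamma\ge\max\{1/\eps,\,1/s,\,\mu\},\qquad \partial_s\log\Gamma=O(1/s),\\
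\norm{S^{-1}}=O(\Gamma),\qquad \norm{A_j}=O(\Gamma),\qquad\norm{\partial_sA_j}=O(\Gamma^2).
\end{gathered}
\end{equation}

The $j$-th \emph{impulse} is concentrated near $\sigma=j$ by a rational kernel of integral $\pi$.
Define
\[
A=\sum_{j=1}^n\frac{\kappa}{(\sigma-j)^2+\kappa^2}\,A_j
\qquad\text{and}\qquad
V_1=\frac{(V_0\sigma)\,\langle Jv,Av\rangle}{(1+2s)(1+W^2)^2}\;(Jv,0).
\]
This is a rational vector field with rational coefficients and without poles in $\HH$.
It only rotates $v$, so $V_1s=V_1W=V_1\sigma=0$.

\begin{definition}\label{def:field}
The \emph{layer}, the \emph{gate} and the \emph{box} are the following subsets of $\HH$:
\[
\Layer=\{0\le\sigma\le n+1,\ s\le\tfrac1{10}\},\qquad
\Gate=\Layer\cap\{s\le\tfrac1{100}\},\qquad
\Bx=\{|v|\le4,\ s\le4\}.
\]
A \emph{damping} is a smooth function $\lambda:\HH\to[0,\infty)$ with $\lambda\le\delta$ on $\Bx$.
For a damping $\lambda$ let
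\[
V=V_0+V_1-\lambda\,\partial_s .
\]
\end{definition}

A particular damping will be chosen in Section~\ref{sec:polynomial}.
All estimates until then are uniform in the choice of $\lambda$, in $\eps$ and in the point of $\HH$.

\subsection{Outside the Gate}\label{sec:outside}

\begin{lemma}\label{lem:outside}
On $\HH\setminus\Gate$ the impulse field satisfies $|V_1|=O(\eps s)$.
\end{lemma}

\begin{proof}
The derivative of $\sigma$ along the base field is given by
\begin{equation}\label{eq:sigma}
\delta\,V_0\sigma=1+s\bigl(\tfrac y2-2x\bigr)-W\bigl(x-\tfrac12\bigr)\,\partial_s\log\delta,
\end{equation}
and $\partial_s\log\delta=O(1/s)$.
Since $|v|^2\le(1+2s)(1+|W|)$, this implies
\[
\delta\,|V_0\sigma|=O\bigl(s^{-1}(1+s)^{5/2}(1+|W|)^{3/2}\bigr).
\]
The powers of $1+|W|$ in $|V_0\sigma|\,|v|^3$ are absorbed by the denominator $(1+W^2)^2$. Hence, on all of $\HH$,
\[
|V_1|=O\Bigl(\frac{(1+s)^3}{s\,\delta}\,\norm A\Bigr).
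\]

Suppose $s>\frac1{100}$.
Then $\eps/s\le1$, so $\Gamma=O(1/\eps)$ and $\mu=O(\eps^{31}s^{-32})$.
Each kernel is at most $1/\kappa$, so $\norm A/\delta=O(\mu\Gamma^{30})=O(\eps s^{-32})$.
Thus $|V_1|=O(\eps(1+s)^3s^{-33})=O(\eps s)$.

Suppose $s\le\frac1{100}$ and $\sigma\notin[0,n+1]$.
Then each kernel is at most $\kappa$, so $\norm A=O(\kappa\Gamma)$ and $|V_1|=O(\delta\Gamma/s)=O(\Gamma^{-8})$.
This is $O(\eps s)$ by \eqref{eq:gamma}.
\end{proof}

\subsection{Inside the Gate}\label{sec:inside}

A \emph{passage} is an orbit segment of $V$ in $\Layer$ that starts on $\sigma=0$, ends on $\sigma=n+1$ and meets $\Gate$.
Its endpoints are its \emph{entry} $(v^-,s^-)$ and its \emph{exit} $(v^+,s^+)$, with \emph{directions} $u^\pm=v^\pm/|v^\pm|$.

\begin{lemma}[Passage]\label{lem:passage}
If $\eps$ is sufficiently small, then $V\sigma>0$ on $\Layer$ and every point of $\Gate$ lies on a passage.
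Along a passage, $s$ varies by a factor $1+O(\eps)$ and $|v|$ varies by $O(\eps)$. Moreover,
\[
u^+=\frac{Su^-}{|Su^-|}+O(\eps),
\]
where $S$ is the shear \eqref{eq:shear} at height $s^-$.
\end{lemma}

\begin{proof}
\emph{Crossing the layer.}
On $\Layer$ one has $W=O(\delta)$, so $1\le|v|\le1.1$ for small $\eps$ and $\Layer\subseteq\Bx$.
The last term of \eqref{eq:sigma} is $O(\delta\Gamma)=O(\eps)$, and $s\,|\frac y2-2x|\le\frac14$.
Hence $\delta\,V_0\sigma\in[\frac12,\frac32]$.
As $\delta\,\partial_s\sigma=-2+O(\delta\Gamma)$ and $\lambda\le\delta$, it follows that
\[
V\sigma=(1+O(\delta))\,V_0\sigma>0 .
\]
So $\sigma$ parametrizes orbits in $\Layer$, and $ds/d\sigma=O(\delta)$.
By \eqref{eq:gamma}, the derivatives of $\log s$ and of $\log\Gamma$ with respect to $\sigma$ are $O(\delta\Gamma)=O(\Gamma^{-9})=O(\eps)$.
An orbit through a point of $\Gate$ therefore stays at heights in a compact subinterval of $(0,\frac1{10})$ while $\sigma$ ranges over $[0,n+1]$, and thus contains a passage through that point.

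From now on consider one passage, and let $\Gamma,\delta,\kappa$ denote the values at its entry.
Along the passage, these three functions and $s$ vary by factors $1+O(\delta\Gamma)$.
The quantities $s$ and $|v|$ vary by $O(\delta)$, and each $A_j$ varies by $O(\delta\Gamma^2)$.

\emph{A linear equation for the direction.}
Let $u=v/|v|=(\cos\theta,\sin\theta)$.
Since $V_0\theta=O(1)$ and $|v|^2=1+2s+W$, the angle satisfies
\[
\frac{d\theta}{d\sigma}=b+\rho\,\langle Ju,Au\rangle,
\]
where
\[
b=\frac{V_0\theta}{V\sigma}=O(\delta),\qquad
\rho=\frac{V_0\sigma}{V\sigma}\cdot\frac{|v|^2}{(1+2s)(1+W^2)^2}=1+O(\delta).
\]
Evaluate $b$, $\rho$ and $A$ along the passage, and put $\hat A(\sigma)=bJ+\rho A$.
The angle of a nonzero solution of the linear equation $dw/d\sigma=\hat Aw$ satisfies the same scalar equation $d\theta/d\sigma=\langle Ju,\hat Au\rangle$.
Hence $u^+$ is the direction of $\Psi(n+1)\,u^-$, where $\Psi$ is the fundamental matrix of $\hat A$ with $\Psi(0)=I$.

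\emph{Separating the impulses.}
Let $k^\circ(t)$ be the kernel $\kappa/(t^2+\kappa^2)$, truncated to $|t|\le\frac12$ and rescaled to have integral $\pi$.
This changes the kernel by $O(\kappa)$ in $L^1(\R)$.
Put $A^\circ(\sigma)=\sum_jk^\circ(\sigma-j)\,A_j(s^-)$.
Multiplying the width of a kernel by $1+O(\delta\Gamma)$ multiplies its values by $1+O(\delta\Gamma)$.
Together with the bounds on $b$, $\rho$ and the variation of the $A_j$, this gives
\[
\int_0^{n+1}\norm{\hat A-A^\circ}\,d\sigma=O(\delta\Gamma^2).
\]
The summands of $A^\circ$ act one after the other.
So its fundamental matrix $\Psi^\circ(\sigma)$ is a product as in Lemma~\ref{lem:shear}(2), and $\Psi^\circ(n+1)=\Pi$.
In particular, $\Psi^\circ$ and its inverse have norm $O(\Gamma^2)$.
The matrix $Z=(\Psi^\circ)^{-1}\Psi$ solves
\[
\frac{dZ}{d\sigma}=(\Psi^\circ)^{-1}(\hat A-A^\circ)\Psi^\circ Z,\qquad Z(0)=I,
\]
and the norm of the coefficient matrix has integral $O(\delta\Gamma^6)=O(\Gamma^{-4})$.
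Gr\"onwall's inequality yields $Z=I+O(\Gamma^{-4})$, so that $\Psi(n+1)=\Pi+O(\Gamma^{-2})$.
By \eqref{eq:gamma} and Lemma~\ref{lem:shear}(3),
\[
\norm{\Psi(n+1)-S}\,\norm{S^{-1}}=O(\Gamma^{-1})+O(\eps)=O(\eps).
\]
Since $|Su^-|\ge1/\norm{S^{-1}}$, the vector $\Psi(n+1)u^-$ differs from $Su^-$ by $O(\eps)\,|Su^-|$.
The claim on $u^+$ follows.
\end{proof}

Set $\eta=10^{-6}$.
All constants above are computable, so one can compute a rational $\eps$ for which the following hold for every damping.
This $\eps$ is fixed from now on.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:outside} $|V_1|\le\eta s$ outside $\Gate$, and $\lambda\le\eta$ on $\Bx$.
\item\label{g:layer} $V\sigma>0$ on $\Layer$. Every point of $\Layer$ with $s\le2\eps$ is within distance $\eta$ of $(v/|v|,0)$.
\item\label{g:passage} Every point of $\Gate$ lies on a passage. Along a passage, $s$ varies by a factor of at most $\frac{10}9$, so that $s\le\frac1{90}$. Moreover, $|v|$ stays in $[1,1.02]$ and varies by at most $\eta$.
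\item\label{g:shear} Every passage satisfies $\bigl|u^+-Su^-/|Su^-|\bigr|\le\eta$.
\end{enumerate}

%########################################################
\section{Recurrence}\label{sec:dynamics}

This section uses only the properties \ref{g:outside}--\ref{g:shear} and the sign of $E$.
Three consequences of these properties are needed repeatedly.
First, by \ref{g:outside},
\begin{equation}\label{eq:ymono}
Vy\ge s/5>0\qquad\text{outside }\Gate .
\end{equation}
Together with \ref{g:layer} this shows that $V$ has no zero.
Second, by \ref{g:layer}, an orbit that leaves $\Layer$ through $\sigma=n+1$ keeps $\sigma>n+1$ as long as $s\le\frac1{10}$.
So it must climb above height $\frac1{10}$ before it can meet $\Gate$ again.
The same holds in backward time for an orbit that leaves through $\sigma=0$.
Third, if $G\ge0$ and the first coordinate of $u^-$ is positive, then $S$ does not decrease the slope of $u^-$. By \ref{g:shear}, the second coordinates then satisfy
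\begin{equation}\label{eq:up}
u^+_y\ge u^-_y-\eta .
\end{equation}

\subsection{Unsolvable Equations}

\begin{proposition}[No Recurrence]\label{prop:finite}
If $P$ has no integer zero, then every forward orbit of $V$ meets only finitely many passages.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sum}, $G\ge0$ at every height.
Consider a passage that is followed by another one on the same orbit, and let $t$ be the time since its exit $(x^+,y^+,s^+)$.
As long as $s\le\frac1{10}$, the orbit is outside $\Gate$, so that by \ref{g:outside}
\begin{equation}\label{eq:low}
0.8\le x'\le1,\qquad 0<y'\le\tfrac1{20},\qquad s'=x-\tfrac12-\lambda .
\end{equation}

\emph{The exit satisfies $x^+>\frac14$.}
Otherwise \eqref{eq:low} gives $x\le0.35$ and $s'\le-0.15$ for $t\le\frac1{10}$.
Since $s^+\le\frac1{90}$, the orbit then descends to the boundary of $\HH$ before time $\frac1{10}$, and there is no further passage.

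\emph{The passage decreases $y$ by at most $3\eta$.}
The first coordinate of $u^+$ exceeds $\frac15$.
By \ref{g:shear}, the first coordinate of $Su^-$, which is that of $u^-$, is positive.
Now \eqref{eq:up} and \ref{g:passage} give $y^+\ge y^--3\eta$.

\emph{Before the next passage, $y$ increases by at least $\frac1{6000}$.}
While $t\le2$ and $s\le\frac1{10}$, the orbit stays in $\Bx$ by \eqref{eq:low}. So $\lambda\le\eta$ and
\[
0.8\,t-0.26\le s'\le3 .
\]
The lower bound has integral greater than $1$ over $[0,2]$.
As the orbit remains in $\HH$ until its next passage, it reaches height $\frac1{10}$ before time $2$.
By the upper bound, it spends time at least $\frac1{60}$ at heights between $\frac1{20}$ and $\frac1{10}$, where $y'\ge\frac1{100}$ by \eqref{eq:ymono}.
During the remaining time until the next passage, $y$ increases as well.

So from one entry to the next, $y$ grows by at least $\frac1{6000}-3\eta>0$.
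Since $|y|\le1.02$ at every entry, there are only finitely many.
\end{proof}

\subsection{Solvable Equations}

A closed orbit consists of one passage and one arc of a slightly perturbed helix.
The arc is found by following an entry backward and a candidate exit forward until both reach the top of the helix.
The height of the passage is the third unknown, and it is adjusted so that the candidate is the true exit.

\begin{proposition}[Closed Orbit]\label{prop:closed}
If $P$ has an integer zero, then $V$ has a closed orbit in $\HH$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sum}, choose $T_1>1$ with $E(T_1)\le-10$.
Since $\mu\ge1$ for $T\ge1$, it follows that $G\ge0$ at $T=1$ and $G\le-100$ at $T=T_1$.
The unknowns are
\[
(\tau,\xi,T)\in[-0.01,0.01]\times[0.1,0.4]\times[1,T_1].
\]
Put $\zeta=\xi+\tau$ and define the unit vectors
\[
\alpha=\Bigl(\tfrac12+\xi,\ -\sqrt{1-(\tfrac12+\xi)^2}\Bigr),\qquad
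\beta=\Bigl(\tfrac12-\zeta,\ \sqrt{1-(\tfrac12-\zeta)^2}\Bigr).
\]
Let $a$ be the point of $\sigma=0$ with direction $\beta$ and height $\eps T^{-1/32}$.
It lies in $\Gate$, so it is the entry of a passage, whose exit has some height $s^+\le2\eps$ and some direction $u^+$.
Let $b$ be the point of $\sigma=n+1$ with direction $\alpha$ and height $s^+$.
All these objects depend continuously on the unknowns, because $V\sigma>0$ on $\Layer$.
By \ref{g:layer}, $a$ is within $\eta$ of $(\beta,0)$ and $b$ is within $\eta$ of $(\alpha,0)$.

\emph{The unperturbed arcs.}
The forward $V_0$-orbit of $(\alpha,0)$ first meets the plane $x=\frac12$ after time $\pi-\arctan\xi$, at height $1+\sqrt{1+\xi^2}$.
Since $s=1-x'$ along this orbit, $y$ increases on the way by
\[
h(\xi)=\tfrac14\,(\pi-\arctan\xi+\xi).
\]
Likewise, the backward $V_0$-orbit of $(\beta,0)$ first meets this plane at height $1+\sqrt{1+\zeta^2}$, and $y$ decreases on the way by $h(\zeta)$.
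Both arcs lie in $\Bx$, away from its side and top.
Along them, the height increases at rate at least $0.09$ until it reaches $1$, and it stays above $1$ afterwards.
Both meet the plane with $x'\le-1$.

\emph{The perturbed arcs.}
On $\Bx\setminus\Gate$ one has $|V-V_0|\le5\eta$.
The flow of $V_0$ is an isometry in $(x,s)$, and $y'=s/4$.
So, as long as the forward $V$-orbit of $b$ stays in $\Bx\setminus\Gate$ and for time at most $4$, it differs from the first arc by at most $21\eta$ in $(x,s)$ and by at most $42\eta$ in $y$.
In particular, its height increases until it exceeds $\frac12$.
It cannot meet $\Gate$ before it passes height $\frac1{10}$, and afterwards it is too high to do so.
Hence the estimate persists up to the plane $x=\frac12$.
The orbit first meets this plane transversally, at a point $(\frac12,y_b,s_b)$ that depends continuously on the unknowns and whose coordinates are within $100\eta$ of the unperturbed ones.
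The same argument applies to the backward $V$-orbit of $a$ and gives a point $(\frac12,y_a,s_a)$.

\emph{Matching.}
Define $f=(s_a-s_b,\ y_a-y_b,\ u^+_y-\alpha_y)$.
Up to an error of $200\eta$,
\begin{align*}
f_1&=\sqrt{1+\zeta^2}-\sqrt{1+\xi^2},\\
f_2&=\sqrt{1-(\tfrac12-\zeta)^2}+\sqrt{1-(\tfrac12+\xi)^2}-h(\xi)-h(\zeta).
\end{align*}
For $\tau=\pm0.01$ the first expression has the sign of $\tau$ and absolute value at least $8\cdot10^{-4}$.
The second expression is at least $0.912+0.8-1.572>0.1$ for $\xi=0.1$, and at most $1+0.436-1.570<-0.1$ for $\xi=0.4$.
For $f_3$ note that $\alpha_y\in[-0.8,-0.43]$, $\beta_x\ge0.09$ and $\beta_y>0.9$.
At $T=1$, inequality \eqref{eq:up} gives $u^+_y>0$, so $f_3>0$.
At $T=T_1$, the slope of $S\beta$ is below $-88$, so $u_y^+<-0.99$ and $f_3<0$.

By Fact~\ref{fact:miranda}, $f$ has a zero.
There $u^+_y=\alpha_y$, so $|u^+_x|=\alpha_x\ge0.6$.
The first coordinate of $S\beta$ is positive, so $u^+_x>-\eta$ by \ref{g:shear}, and therefore $u^+=\alpha$.
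Thus the passage from $a$ ends at $b$.
Since $f_1=f_2=0$, the forward orbit of $b$ leads back to $a$.
\end{proof}

%########################################################
\section{Undecidability for Polynomial Vector Fields}\label{sec:polynomial}

It remains to pass from the rational field on $\HH$ to a polynomial field on $\R^3$.
The map
\[
\Phi(z_1,z_2,z_3)=\bigl(z_1/z_3,\ z_2/z_3,\ z_3^2\bigr)
\]
is a diffeomorphism from each of the half-spaces $z_3>0$ and $z_3<0$ onto $\HH$, and $|z|^2=s\,(1+|v|^2)$.
So approaching the boundary of $\HH$ with bounded $v$ means approaching the origin.
The damping has not been used so far. It now takes care of the plane $z_3=0$ and of infinity.

\subsection{Collapsing the Boundary}

\begin{lemma}[Polynomial Realization]\label{lem:polynomial}
One can compute a polynomial vector field $F$ on $\R^3$ with rational coefficients, of degree bounded in terms of $m$ and $d$, such that the following hold.
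\begin{enumerate}
\item There is a damping $\lambda$ such that, on $z_3\neq0$, the field $F$ is a positive smooth multiple of $\Phi^*V$.
\item On the plane $z_3=0$ it equals $-c\,|z|^{2M}z$, for some $c>0$ and $M\in\N$.
\item $\langle z,F(z)\rangle<0$ for all sufficiently large $|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th kernel equals $\delta^4/((W-j\delta)^2+\delta^6)$, where $\delta=\eps^{10}(s/(s+\eps))^{10g}$.
So the components of $V_0+V_1$ have a common denominator $\Omega\in\Q[x,y,s]$ that is a product of powers of the polynomials
\[
s,\quad s+\eps,\quad 1+2s,\quad 1+W^2,\quad s^{2g}(1+\mu^2),\quad (s+\eps)^{60g}\bigl((W-j\delta)^2+\delta^6\bigr).
\]
On $\HH$ these are at least $s$, $\eps$, $1$, $1$, $s^{2g}$ and $\eps^{60}s^{60g}$, respectively.
Hence $\Omega\ge c_0s^{e}$ for a computable rational $c_0>0$ and some $e\in\N$.
The exponent $e$ and the degree of the polynomial field $\Omega\,(V_0+V_1)$ are bounded in terms of $n$ and $D$.

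The pullback under $\Phi$ of a field $(a_x,a_y,a_s)$ is
\[
\Bigl(z_3a_x+\frac{z_1a_s}{2z_3^2},\ \ z_3a_y+\frac{z_2a_s}{2z_3^2},\ \ \frac{a_s}{2z_3}\Bigr),
\]
with the $a$'s evaluated at $\Phi(z)$.
So if $2r\ge3+\deg\bigl(\Omega\,(V_0+V_1)\bigr)$, then $F_1=z_3^{2r}\,\Phi^*\bigl(\Omega\,(V_0+V_1)\bigr)$ is a polynomial field that vanishes on $z_3=0$.
Take the least such $r$, and the least $M\ge r+e+10g$ with $2M+1>\deg F_1$. Put
\[
F=F_1-c\,|z|^{2M}z
\]
for a positive rational $c$.
Claims (2) and (3) are immediate.
The radial field $z$ is the pullback of $2s\,\partial_s$, so $F$ is the pullback of $s^r\Omega\,(V_0+V_1-\lambda\,\partial_s)$ with
\[
\lambda=\frac{2c\,s^{M+1-r}(1+|v|^2)^M}{\Omega}\ \geq 0 .
\]
On $\Bx$ this is at most $2c\,c_0^{-1}\,17^M4^{M+1}s^{10g}$, whereas $\delta\ge\eps^{10}(s/5)^{10g}$.
So $\lambda$ is a damping for an explicit small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
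Take $F$ from Lemma~\ref{lem:polynomial}, multiplied by a positive integer to clear denominators.
Its degree is bounded as required, and by Lemma~\ref{lem:polynomial}(3) all solutions exist and are bounded for $t\ge0$.
The plane $z_3=0$ is invariant, and in it every solution moves radially to the origin.
Consequently, the two open half-spaces are invariant too, and $\Phi$ maps the orbits of $F$ in them onto the orbits of $V$, preserving orientation.
Since $V$ has no zero, the origin is the only zero of $F$.

If $P$ has an integer zero, the closed orbit from Proposition~\ref{prop:closed} gives a nonconstant periodic solution.

Suppose that $P$ has no integer zero, and consider a solution $z(t)$ with $z_3\ne0$.
Its $\omega$-limit set $\Lambda$ is nonempty, compact and invariant.
By Proposition~\ref{prop:finite} and \ref{g:passage}, the curve $\Phi(z(t))$ eventually avoids $\Gate$.
From then on $y=z_2/z_3$ increases by \eqref{eq:ymono}, so it has a limit $y_\infty\in\R\cup\{\infty\}$.
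Assume that $\Lambda$ contains a point off the plane $z_3=0$.
The whole orbit of this point lies in $\Lambda$ and off the plane, so $y=y_\infty$ along it by continuity.
But by \ref{g:passage} every orbit of $V$ has points outside $\Gate$, and there $Vy>0$.
This contradiction shows that $\Lambda$ is contained in the plane $z_3=0$.
The only nonempty compact invariant subset of this plane is $\{0\}$. Hence $z(t)\to0$.
\end{proof}

\subsection{Consequences}

\begin{theorem}[Undecidability of Global Attractivity]\label{thm:undecidable}
There is a number $d_0$ such that the following holds for every $k\ge3$.
The set of polynomial vector fields on $\R^k$ with integer coefficients and degree at most $d_0$ for which the origin is globally attractive is $\Pi^0_1$-hard.
In particular, it is neither decidable nor recursively enumerable.
It remains undecidable under the promise that the origin is the only equilibrium and that all solutions are bounded for $t\ge0$.
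\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:reduction} to the polynomials $U(e,\cdot)$ of Fact~\ref{fact:h10}, which share the number of variables and a bound on the degree.
The origin is globally attractive for the resulting field exactly if $U(e,\cdot)$ has no integer zero.
For $k>3$, add the equations $z_i'=-z_i$ for $4\le i\le k$.
\end{proof}

Since the attractive systems cannot be enumerated, no search for certificates can find all of them.

\begin{corollary}[Incompleteness]
Every sound proof system for global attractivity with recursively enumerable theorems fails to prove some true instance in dimension three and of degree at most $d_0$.
\end{corollary}

\begin{remark}[Lower Dimensions]
For $k=1$ the origin is globally attractive exactly if $zF(z)<0$ for all $z\ne0$, which is decidable.
The case $k=2$ is not addressed here.
\end{remark}

\begin{remark}[Lyapunov Stability]\label{rem:unstable}
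The origin is Lyapunov unstable for $F$, whether or not $P$ has a zero.
Indeed, points of $\sigma=n+1$ with direction $\alpha$ as in Proposition~\ref{prop:closed} exist at arbitrarily small heights, and their orbits rise above height $1$.
The construction depends on this.
The gate separates a neighborhood of the origin and is crossed in one direction only, so a solution can return to it only by passing over its top, at a fixed distance from the origin.
Arnold's question about Lyapunov stability in dimension three, and the corresponding question about global asymptotic stability, thus remain open.
\end{remark}

%########################################################
\section{Related Work}\label{sec:related}

The decision problem for stability goes back to Arnold \cite{Arnold76}.
Da Costa and Doria proved undecidability for right-hand sides built from elementary functions \cite{dCD93}.
For polynomial vector fields, NP-hardness is known for asymptotic stability \cite{AP13} and for several related properties, including attractivity \cite{AMT13}.
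The closest results are those of Korda \cite{Korda26} and of Shevchenko, Liu and Liu \cite{SLL26}.
Korda proves that Lyapunov stability of homogeneous polynomial fields is undecidable in dimension five, and leaves dimensions three and four open.
Both works prove that global asymptotic stability is undecidable in a large fixed dimension, the second one for homogeneous cubic fields.
For homogeneous fields attractivity implies stability \cite{Hahn67}, so global attractivity was thereby known to be undecidable in large dimension.
In general the two properties differ, as Vinograd's planar example shows \cite{Hahn67}.
The use of a central projection with an invariant plane in Section~\ref{sec:polynomial} resembles Korda's projective lift.

In discrete time, global convergence is undecidable for piecewise affine maps of the plane \cite{BBKPT01} and for continuous piecewise affine maps in dimension three \cite{BBKT01}.
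Turing machines can be simulated by three-dimensional flows \cite{Moore90,CMPP21} and by polynomial differential equations of higher dimension \cite{GCB08}.
These simulations make questions about a \emph{given} trajectory undecidable. They do not control the remaining trajectories, as attractivity requires.

Reductions from Hilbert's tenth problem to the sign of a function of one real variable are due to Richardson \cite{Richardson68}, with refinements by Wang \cite{Wang74} and Laczkovich \cite{Laczkovich03}.
Lemma~\ref{lem:sum} follows their idea of enforcing integrality by sine penalties, but uses polynomial phases only.
Evaluating expressions by products of small matrices goes back to Ben-Or and Cleve \cite{BC92}.
That $2\times2$ matrices suffice when lower-order errors are tolerated was shown by Bringmann, Ikenmeyer and Zuiddam \cite{BIZ18}, and Lemma~\ref{lem:shear} is a first-order expansion of a similar kind.

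%########################################################
\section{Conclusion}

Whether all solutions of a polynomial differential equation converge to the origin is undecidable in dimension three, even for bounded degree, a single equilibrium and bounded solutions.
The proof separates computation from recurrence.
The arithmetic takes place in a thin gate and needs only one angle and one almost constant parameter.
The recurrence is governed by a linear flow with a monotone coordinate, which makes it possible to account for every solution.

Three questions remain.
The first is the planar case.
The second is the smallest degree for which the three-dimensional problem is undecidable, as the bound obtained here is very large.
The third is Lyapunov stability in dimension three, which would require a recurrence that stays close to the origin.

\end{document}
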